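# Pomsets with Boxes: Completeness by a Single Induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brunet and Pym added boxes to the pomset model of Concurrent Kleene Algebra, and axiomatized isomorphism and subsumption in the resulting model, with and without non-deterministic choice. Their completeness proof treats isomorphism, boxes and order in separate stages, and rests on Gischer's theorem for pomsets without boxes. We replace these stages by one induction on the number of events, whose main step is a chain of three inequalities. No earlier completeness or decomposition theorem is used, and Gischer's theorem comes out as a special case.

**Keywords:** Concurrent Kleene Algebra, pomsets, atomicity, exchange law, completeness.

## 1 Introduction

Concurrent Kleene Algebra (CKA) [5] describes a run of a program as a pomset, that is, a labelled partial order of events. Brunet and Pym [3] enriched pomsets with *boxes*, which mark the parts of a run that must not be interrupted. One run is *subsumed* by another if it has the same events, and at least the same ordering constraints and boxes. The central theorem of [3] gives complete axioms for isomorphism and for subsumption. The adequacy results for their pomset logic are deduced from it.

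The proof in [3] first settles isomorphism, by nested inductions on terms. It then factors subsumption into a relation that changes only the boxes and one that changes only the order. The former is handled by enumerating the ways of deleting boxes. The latter needs a further induction, which replaces maximal boxes by fresh letters and invokes Gischer's completeness theorem [4]. The accompanying Coq development avoids that theorem, by an argument its authors describe as more involved.

In this paper we prove the whole theorem directly. When two terms are both products, their factors divide the events into four cells, and the proof regroups these cells from rows into columns. The same calculation serves for both products, and for both isomorphism and subsumption. Boxes cost almost nothing, because a box of the larger term is also a box of the smaller one, and so lies within one of its factors.

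The four cells come from Gischer's interpolation lemma [4], which concerns a sequential product subsumed by a parallel one. Kappé et al. [6] state it next to a factorization lemma and two Levi-type lemmas. For orders without boxes, see also the rewriting system of Bechet, de Groote and Retoré [2] and the four-cell argument of Shapiro and Spivak [7]. Restricting a term to some of its variables is also a familiar device [1, 3, 8], and our final passage to sums follows [3]. Our contribution is the uniform induction of Proposition 11, which needs none of these auxiliary lemmas and none of the stages above.

**Example 1 (Running example: two threads).** One thread reads and writes a counter atomically, and then prints. Another performs $a$ and then $b$. The program is
$$t=([r;w];p)\parallel(a;b).$$
A scheduler might refine it to
$$s=([r;w]\parallel a);[b;p].$$
Take the two phases of $s$ as rows and the two threads of $t$ as columns.

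| | thread 1 | thread 2 |
|---|---|---|
| **phase 1** | $[r;w]$ | $a$ |
| **phase 2** | $p$ | $b$ |

Reading by columns gives $t$. Reading by rows gives $m=([r;w]\parallel a);(p\parallel b)$. The exchange law proves $m\le t$, and $s\le m$ can be proved one row at a time, on fewer events.

In Section 2, we recall the model, state the theorem and check soundness. In Section 3, we prove completeness. Section 4 mentions future work.

## 2 Algebra of Pomsets with Boxes

The definitions in this section are those of [3]. We fix an alphabet $\Sigma$.

### 2.1 Pomsets with boxes

**Definition 2 (Posets with boxes).** A *poset with boxes*, or simply a *poset*, is a tuple $P=\langle E_P,<_P,\lambda_P,B_P\rangle$. It consists of a finite set of events, a strict partial order on it, a labelling $\lambda_P:E_P\to\Sigma$, and a set of non-empty subsets of $E_P$, called boxes.

We write $P\sqsubseteq Q$ if some label-preserving bijection $\varphi:E_Q\to E_P$ satisfies $\varphi(<_Q)\subseteq{<_P}$ and $\varphi(B_Q)\subseteq B_P$. We write $P\cong Q$ if $\varphi$ can be chosen to make both inclusions equalities. A *pomset with boxes* is a $\cong$-class.

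**Definition 3 (Series–parallel terms).** *SP terms* are given by
$$s,t::=1\mid a\mid s;t\mid s\parallel t\mid[s]\qquad(a\in\Sigma).$$
Each denotes a poset, as follows.

- $\llbracket 1\rrbracket$ is empty, and $\llbracket a\rrbracket$ has one event, labelled $a$, and no box.
- $\llbracket s\parallel t\rrbracket$ is the disjoint union of $\llbracket s\rrbracket$ and $\llbracket t\rrbracket$.
- $\llbracket s;t\rrbracket$ is that union, with every event of $\llbracket s\rrbracket$ placed before every event of $\llbracket t\rrbracket$.
- $\llbracket[s]\rrbracket$ is $\llbracket s\rrbracket$ with its whole event set added as a box, unless that set is empty.

The last proviso is implicit in [3], where empty boxes are forbidden and $[1]=1$ is an axiom.

### 2.2 Sets of posets

**Definition 4 (Terms).** General *terms* $e,f$ may also use $0$ and $+$, and denote sets of posets. The constant $0$ denotes $\emptyset$, the sum denotes union, $1$ and $a$ denote singletons, and the other three operations act pointwise.

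For sets of posets, $X\sqsubseteq Y$ means that each $P\in X$ satisfies $P\sqsubseteq Q$ for some $Q\in Y$. We write $X\cong Y$ if each member of either set is isomorphic to a member of the other. The *closure* of $X$ is $X{\downarrow}=\{P\mid\exists Q\in X:P\sqsubseteq Q\}$. Since $\sqsubseteq$ is a preorder containing $\cong$, we have
$$X{\downarrow}\cong Y{\downarrow}\iff X\sqsubseteq Y\text{ and }Y\sqsubseteq X.\tag{2.1}$$

### 2.3 Axiomatic presentations

The axioms, all universally quantified, are the following.

$$
\begin{array}{ll@{\qquad}ll}
\text{(A1)}& s;(t;u)=(s;t);u &\text{(C1)}& e+(f+g)=(e+f)+g\\
\text{(A2)}& s\parallel(t\parallel u)=(s\parallel t)\parallel u &\text{(C2)}& e+f=f+e\\
\text{(A3)}& s\parallel t=t\parallel s &\text{(C3)}& e+e=e\\
\text{(A4)}& 1;s=s &\text{(C4)}& 0+e=e\\
\text{(A5)}& s;1=s &\text{(C5)}& 0;e=e;0=0\\
\text{(A6)}& 1\parallel s=s &\text{(C6)}& 0\parallel e=0\\
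\text{(A7)}& [[s]]=[s] &\text{(C7)}& e;(f+g)=(e;f)+(e;g)\\
\text{(A8)}& [1]=1 &\text{(C8)}& (e+f);g=(e;g)+(f;g)\\
&&\text{(C9)}& e\parallel(f+g)=(e\parallel f)+(e\parallel g)\\
\text{(B1)}& (s\parallel t);(u\parallel v)\le(s;u)\parallel(t;v) &\text{(C10)}& [0]=0\\
\text{(B2)}& [s]\le s &\text{(C11)}& [e+f]=[e]+[f]
\end{array}
$$

Axiom (B1) is the *exchange law*. The four theories are
$$\mathrm{BiMon}_\Box=\mathrm A,\qquad\mathrm{CMon}_\Box=\mathrm A\cup\mathrm B,\qquad\mathrm{SR}_\Box=\mathrm A\cup\mathrm C,\qquad\mathrm{CSR}_\Box=\mathrm A\cup\mathrm B\cup\mathrm C.$$
Provability in $\mathrm{CMon}_\Box$ is the least precongruence containing all instances of the axioms, with equations read in both directions. In the other theories it is the least congruence containing all instances of the axioms. In $\mathrm{CSR}_\Box$, an axiom $e\le f$ stands for $e+f=f$.

**Theorem 5 (Brunet and Pym).** *For all SP terms $s,t$ and all terms $e,f$:*

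1. $\llbracket s\rrbracket\cong\llbracket t\rrbracket\iff\mathrm{BiMon}_\Box\vdash s=t$;
2. $\llbracket s\rrbracket\sqsubseteq\llbracket t\rrbracket\iff\mathrm{CMon}_\Box\vdash s\le t$;
3. $\llbracket e\rrbracket\cong\llbracket f\rrbracket\iff\mathrm{SR}_\Box\vdash e=f$;
4. $\llbracket e\rrbracket{\downarrow}\cong\llbracket f\rrbracket{\downarrow}\iff\mathrm{CSR}_\Box\vdash e=f$.

**Lemma 6 (Soundness).** *The four implications from right to left hold.*

*Proof.* Witnessing bijections can be combined, so all operations preserve $\cong$ and $\sqsubseteq$, on posets and on sets of posets. By (2.1), it remains to inspect the axioms.

Substitute disjoint posets for the variables. The two sides of each A-axiom become the same poset. In each B-axiom, the two sides have the same events, and the left has all the ordered pairs and boxes of the right. Each variable of these axioms occurs once on each side, so they also hold for sets of posets.

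The C-axioms are laws of union and of pointwise lifting. Finally, if $X\sqsubseteq Y$ then $X\cup Y$ and $Y$ subsume each other, which justifies the reading of the B-axioms in $\mathrm{CSR}_\Box$. ∎

## 3 Completeness

### 3.1 Linear terms

To avoid carrying bijections through the proof, we let terms name their own events.

**Definition 7 (Linear terms).** A *linear term* is an SP term over $\Sigma\times\mathbb N$ in which no letter occurs twice. We call these letters *events*. For a linear term $t$:

- $E_t$ is the set of events occurring in $t$;
- $x<_t y$ if $t$ has a subterm $u;v$ with $x\in E_u$ and $y\in E_v$;
- $B_t$ consists of the non-empty sets $E_u$ such that $[u]$ is a subterm of $t$.

We write $s\preceq t$ if $E_s=E_t$, ${<_t}\subseteq{<_s}$ and $B_t\subseteq B_s$. We write $s\equiv t$ if all three are equalities.

This is Definition 3 unfolded: with $(a,i)$ labelled $a$, these data form the poset of the term obtained from $t$ by erasing the numbers.

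**Definition 8 (Restriction).** The term $t|_A$ is obtained from $t$ by substituting $1$ for each event outside $A$.

The next fact is read off Definition 7, since the subterms of $t|_A$ are the restrictions of the subterms of $t$.

**Fact 9.** *The term $t|_A$ has events $E_t\cap A$ and order ${<_t}\cap A^2$. Its boxes are the non-empty sets $\beta\cap A$ with $\beta\in B_t$. Consequently:*

1. *restriction preserves $\preceq$, equality of orders, and equality of sets of boxes;*
2. *if $t$ is $t_1;t_2$ or $t_1\parallel t_2$, and $A\subseteq E_{t_i}$, then $t|_A\equiv t_i|_A$.*

We also remove redundant units and brackets, by rewriting subterms as follows:
$$1;u,\quad u;1,\quad 1\parallel u,\quad u\parallel 1\ \longrightarrow\ u,\qquad\quad[1]\longrightarrow1,\qquad\quad[[u]]\longrightarrow[u].$$
Each step shortens the term, is provable in $\mathrm{BiMon}_\Box$, and leaves events, order and boxes unchanged. A term to which no step applies is *reduced*. A reduced term is *bare* if it is not of the form $[u]$.

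**Fact 10.** *A bare term is $1$, an event, or a product whose two factors both contain events. Every reduced term $t$ is $t'$ or $[t']$ for a bare term $t'$. The second case occurs exactly when $E_t\in B_t$, and in both cases $B_{t'}=B_t\setminus\{E_t\}$.*

*Proof.* In a reduced term, $1$ is never a proper subterm, so every proper subterm contains an event. Each box of a product lies within one factor. Hence the whole event set of a bare term is never a box. Since $[[u]]$ is not reduced, the claims follow. ∎

In particular, a term without events reduces to $1$.

### 3.2 Posets up to isomorphism and subsumption

**Proposition 11.** *If $s\preceq t$ are linear terms, then $\mathrm{CMon}_\Box\vdash s\le t$. Moreover, there is a derivation that uses (B1) only if ${<_s}\ne{<_t}$, and uses (B2) only if $B_s\ne B_t$.*

*Proof.* We argue by induction on the size of $E=E_s=E_t$. We may assume that $s$ and $t$ are reduced.

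*Outer boxes.* The bare terms of Fact 10 satisfy $s'\preceq t'$, and it suffices to derive $s'\le t'$. Indeed, if $t$ is $[t']$, then $E\in B_t\subseteq B_s$, so $s$ is $[s']$ and we box both sides. If only $s$ is boxed, then (B2) gives $s\le s'$. So assume that $s$ and $t$ are bare. If $|E|\le1$, they are the same term.

*Products.* Otherwise $s=s_1\circ s_2$ and $t=t_1\bullet t_2$, where each of $\circ,\bullet$ is $;$ or $\parallel$. The sets $S_i=E_{s_i}$ and $T_j=E_{t_j}$ are non-empty proper subsets of $E$. Put $t_{ij}=t_j|_{S_i}$ and
$$m\;=\;t|_{S_1}\circ t|_{S_2}\;=\;(t_{11}\bullet t_{12})\circ(t_{21}\bullet t_{22}).$$
We claim that
$$s\preceq m\preceq t.\tag{3.1}$$
The first relation holds because $s_i\equiv s|_{S_i}\preceq t|_{S_i}$. For the second, a box of $t$ is a box of $s$, so it lies within $S_1$ or $S_2$ and survives in $m$. An ordered pair of $t$ within $S_1$ or $S_2$ survives too. Any other ordered pair of $t$ is a pair of $s$ created by its outermost product $\circ$, and $m$ has the same such pairs.

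Restrict the first half of (3.1) to $S_i$, and the second half to $T_j$. By Fact 9, this gives
$$s_i\preceq t_{i1}\bullet t_{i2}\quad(i=1,2),\qquad\qquad t_{1j}\circ t_{2j}\preceq t_j\quad(j=1,2).\tag{3.2}$$
These four relations involve fewer events. The induction hypothesis therefore provides the first and last steps of
$$s\;\le\;(t_{11}\bullet t_{12})\circ(t_{21}\bullet t_{22})\;\le\;(t_{11}\circ t_{21})\bullet(t_{12}\circ t_{22})\;\le\;t.\tag{3.3}$$

For the middle step, note that a product of two non-empty posets has a connected comparability graph exactly when the product is sequential. As ${<_t}\subseteq{<_s}$, if $t$ is sequential then so is $s$. Three cases remain.

- Both are parallel. The step follows from (A2) and (A3).
- $s$ is sequential and $t$ is parallel. The step is (B1).
- Both are sequential. Events $x\in S_1\cap T_2$ and $y\in S_2\cap T_1$ would satisfy $x<_s y$ and $y<_t x$, contradicting ${<_t}\subseteq{<_s}$. So $t_{12}$ or $t_{21}$ has no events, and reduces to $1$. The step follows from (A1), (A4) and (A5).

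*Axioms used.* We invoked (B2) only when $E\in B_s\setminus B_t$, and (B1) only when $<_s$ was connected and $<_t$ was not. If $s$ and $t$ have the same order, this remains so after outer boxes are removed. By (3.1), $m$ then has that order too, so the two sides of each relation in (3.2) have equal orders. The same reasoning applies to sets of boxes. The last assertion thus follows by the same induction. ∎

*Proof of Theorem 5, parts 1 and 2.* Let $\varphi$ witness $\llbracket s\rrbracket\sqsubseteq\llbracket t\rrbracket$. It matches each occurrence of a letter in $t$ with an occurrence of the same letter in $s$. Give the occurrences in $s$ distinct numbers, and give each occurrence in $t$ the number of its image. This produces linear terms $\hat s\preceq\hat t$. Proposition 11 derives $\hat s\le\hat t$, and erasing the numbers throughout gives $\mathrm{CMon}_\Box\vdash s\le t$.

If $\varphi$ is an isomorphism, then $\hat s\equiv\hat t$, so the derivation uses only the equations (A1)–(A8). Hence $\mathrm{BiMon}_\Box\vdash s=t$. The converses are in Lemma 6. ∎

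**Example 12.** The table of Example 1 shows the terms $t_{ij}$ after reduction. Of the four relations (3.2), only $[b;p]\preceq p\parallel b$ has different reduced terms on its two sides. One more round of the proof yields
$$[b;p]\le b;p=(1\parallel b);(p\parallel1)\le(1;p)\parallel(b;1)=p\parallel b.$$

**Remark 13.** If $s$ and $t$ contain no brackets, neither does the derivation constructed above. We thus recover Gischer's theorem that the bimonoid laws and the exchange law axiomatize subsumption of series–parallel pomsets.

### 3.3 Completeness for sets of posets

*Proof of Theorem 5, parts 3 and 4.* Work in $\mathrm{SR}_\Box$ for part 3 and in $\mathrm{CSR}_\Box$ for part 4. Write $e\lesssim f$ when $e+f=f$ is provable. By (C1)–(C4), this is a partial order up to provable equality, in which finite sums are least upper bounds.

By (C5)–(C11) and (A3), both products and boxing distribute over finite sums in each argument, including the empty sum $0$. This has two consequences. First, these operations are monotone for $\lesssim$, so any derivation of $s\le t$ in $\mathrm{CMon}_\Box$ yields $s\lesssim t$ in $\mathrm{CSR}_\Box$. Second, by expanding, we can prove
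$$e=\sum_i s_i\qquad\text{and}\qquad f=\sum_j t_j$$
for finite families of SP terms. By soundness of $\mathrm{SR}_\Box$, the members of $\llbracket e\rrbracket$ and $\llbracket f\rrbracket$ are, up to isomorphism, the $\llbracket s_i\rrbracket$ and the $\llbracket t_j\rrbracket$ respectively.

Assume the left-hand side of part 3 or part 4. For each $i$ there is a $j$ with $\llbracket s_i\rrbracket\cong\llbracket t_j\rrbracket$ in the first case, and with $\llbracket s_i\rrbracket\sqsubseteq\llbracket t_j\rrbracket$ in the second, by (2.1). Part 1 or part 2, respectively, gives $s_i\lesssim t_j\lesssim f$. Therefore $e\lesssim f$. By symmetry $f\lesssim e$, so $e=f$ is provable. The converses are in Lemma 6. ∎

## 4 Future work

Like [3], we have left out the Kleene star. Section 3.3 depends on sums being finite, so iteration would need a further argument, perhaps a version with boxes of the syntactic closure of [6].

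The proof above has not been machine-checked. Since it is a recursive construction on terms, it is a natural candidate for shortening the existing Coq development.

## References

[1] C. Balteanu, Z. Fiedorowicz, R. Schwänzl and R. Vogt. Iterated monoidal categories. *Advances in Mathematics* 176:277–349, 2003. arXiv:math/9808082.

[2] D. Bechet, P. de Groote and C. Retoré. A complete axiomatisation for the inclusion of series-parallel partial orders. In *RTA 1997*, LNCS 1232, pages 230–240.

[3] P. Brunet and D. Pym. Pomsets with boxes: protection, separation, and locality in Concurrent Kleene Algebra. In *FSCD 2020*, LIPIcs 167, pages 8:1–8:16. Full version: arXiv:1910.14384.

[4] J. L. Gischer. The equational theory of pomsets. *Theoretical Computer Science* 61:199–224, 1988.

[5] C. A. R. Hoare, B. Möller, G. Struth and I. Wehrman. Concurrent Kleene Algebra. In *CONCUR 2009*, LNCS 5710, pages 399–414.

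[6] T. Kappé, P. Brunet, A. Silva and F. Zanasi. Concurrent Kleene Algebra: free model and completeness. In *ESOP 2018*. arXiv:1710.02787.

[7] B. T. Shapiro and D. I. Spivak. Duoidal structures for compositional dependence. arXiv:2210.01962, 2022.

[8] L. Straßburger. A characterization of medial as rewriting rule. In *RTA 2007*, pages 344–358.
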